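\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,enumerate,amsthm}

\title{Minimal polynomial descriptions of polyhedra\\ with degree linear in the number of facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{nn}{}[section]
\newtheorem{corollary}[nn]{Corollary}
\newtheorem{lemma}[nn]{Lemma}
\newtheorem{theorem}[nn]{Theorem}
\newtheorem{proposition}[nn]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[nn]{Definition}
\newtheorem{notationsremarks}[nn]{Notations and Remarks}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\compl}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
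\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\newcommand{\thmtitle}[1]{{\upshape(#1)}}

\begin{document}
\maketitle

\begin{abstract}
Averkov and Br\"ocker proved that $d$ polynomial inequalities suffice to describe a $d$-dimensional polyhedron. Their proof gives no control of the degrees. We show that for a polyhedron with $m$ facets the $d$ polynomials can be chosen of degree $O(d^4m)$, over every real closed field. Some polytopes require degree $(m-d+2)/2$, so the order in $m$ is optimal in each dimension $d\ge2$. The main tool is a rational approximation of the maximum of finitely many forms, whose degree and accuracy do not depend on the number of forms.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 14P10, 52B11; Secondary: 14F18, 41A20

\smallskip
\noindent\emph{Key words and phrases.} Degree bound; multiplier ideal; polyhedron; polynomial inequality; real closed field; semialgebraic set

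\section{Introduction}

Let $S\subseteq\real^d$ be a $d$-dimensional polyhedron with $m$ facets. A \emph{polynomial description} of $S$ is an equality
\[
S=\{x\in\real^d : p_1(x)\ge0,\ldots,p_r(x)\ge0\}=:\{p_1\ge0,\ldots,p_r\ge0\}
\]
with real polynomials $p_i$. If the $p_i$ have degree one, then $m$ of them are needed.

By the theorem of Br\"ocker and Scheiderer (see \cite[Section~10.4]{BCR}), higher degrees allow $r\le d(d+1)/2$, however large $m$ is. Gr\"otschel and Henk \cite{GH} observed that a polytope needs $r\ge d$. Bosse, Gr\"otschel and Henk \cite{BGH} reached $r=2d-1$ for polytopes and conjectured that $r=d$ is possible. This was known for polygons \cite{Bernig}. It was then proved for simple polytopes \cite{AHsimple}, in dimension three \cite{AHthree}, and finally for all polyhedra by Averkov and Br\"ocker \cite[Theorem~1.2]{AB}. Their construction uses Stone--Weierstrass approximation and large exponents that depend on the shape of $S$. As they point out, it yields no degree bound in terms of $d$ and $m$, and it does not work over arbitrary real closed fields. Averkov and Bey \cite{ABey} studied the trade-off between degrees and the number of inequalities for polygons, but in their descriptions the number of inequalities grows with $m$.

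We show that the least number of inequalities can be attained with degrees linear in $m$.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $S\subseteq\real^d$ be a $d$-dimensional polyhedron with $m$ facets whose lineality space has dimension $k$. Then there are polynomials $p_1,\ldots,p_{d-k}$ with
\[
\deg p_i\le c\,d^{7/2}\log(2d)\,m
\]
such that $S=\{p_1\ge0,\ldots,p_{d-k}\ge0\}$ and $\intr S=\{p_1>0,\ldots,p_{d-k}>0\}$. The same holds over every real closed field.
\end{theorem}

The polyhedron need not be simple or bounded. The number $d-k$ cannot be lowered \cite{GH,AB}, and neither can the order of the degree in $m$.

\begin{theorem}\label{order}
For $m>d\ge2$ let $\Delta(d,m)$ be the least integer such that every $d$-dimensional polytope in $\real^d$ with $m$ facets is described by $d$ polynomials of degree at most $\Delta(d,m)$. Then
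\[
\frac{m-d+2}{2}\le\Delta(d,m)\le c\,d^{7/2}\log(2d)\,m .
\]
In particular, $\Delta(d,m)=\Theta(m)$ for each fixed $d$.
\end{theorem}

We do not know whether $\Delta(d,m)=O(m)$ holds uniformly in $d$, and we do not estimate the coefficients of the $p_i$.

Section~\ref{sect:max} approximates the maximum of a family of forms by a rational function. In Section~\ref{sect:matrix} we attach a polynomial matrix to a polyhedral cone and show how its minors reveal that a point lies outside the cone. Section~\ref{sect:polyhedra} combines the two and proves Theorem~\ref{main}. Section~\ref{sect:lower} proves Theorem~\ref{order}. It also shows that the other main result of \cite{AB}, on semialgebraic sets with few active constraints, admits no degree bound at all.

In Sections~\ref{sect:max}--\ref{sect:polyhedra} we have $n\ge2$, and a \emph{form} is a real homogeneous polynomial in $X=X_1,\ldots,X_n$. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_\infty$ for the maximum norm. For symmetric matrices, $B\preceq B'$ means that $B'-B$ is positive semidefinite. Constants implied by $O(\cdot)$ are absolute. We fix
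\begin{equation}\label{constants}
\delta:=\frac1{2n},\qquad \Gamma:=n^{6n},\qquad \eta:=\frac{1}{10^8n^6\Gamma^2}.
\end{equation}

\section{Rational approximation of maxima}\label{sect:max}

\begin{definition}
A \emph{family of degree} $D\ge1$ is a finite set $\cT$ of forms of degree $D$, not all zero. Its \emph{gauge} is the function $|\cT|(x):=\max_{t\in\cT}|t(x)|$ on $\real^n$.
\end{definition}

One can approximate $|\cT|$ by a root of a power sum, or by Barvinok's polynomial approximation of norms \cite{Barvinok}. In our application either method would cost a factor $\log m$ in the degree. We avoid this loss by using rational functions. The members of $\cT$ may have common zeros, and we handle these with Skoda's theorem \cite{Skoda} in the following form; see \cite[Theorems~9.6.21 and~9.3.42]{Laz}.

\begin{theorem}\label{skoda}\thmtitle{Skoda}
Let $g_1,\ldots,g_n\in\compl[X]$ be not all zero. Let $\cJ_k$ be the ideal of all $f\in\compl[X]$ for which $|f|^2/(|g_1|^2+\cdots+|g_n|^2)^k$ is locally integrable on $\compl^n$. Then $\cJ_{k+1}=g_1\cJ_k+\cdots+g_n\cJ_k$ for every integer $k\ge n-1$.
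\end{theorem}

The next lemma is proved by optimizing a determinant, in the spirit of John's theorem on ellipsoids \cite{John}.

\begin{lemma}\label{john}
Let $M_1,\ldots,M_N$ be real $p'\times p$ matrices. Suppose that they have linear combinations $G_1,\ldots,G_r$ whose columns together span $\real^{p'}$. Then there are positive semidefinite $p\times p$ matrices $B_1,\ldots,B_N$ with positive definite sum $B$ such that
\[
M_jBM_j^\top\preceq(r+1)\sum_{i=1}^N M_iB_iM_i^\top\qquad\text{for } j=1,\ldots,N.
\]
\end{lemma}

\begin{proof}
For positive definite $B$, let $F(B)$ be the maximum of $\log\det\sum_iM_iB_iM_i^\top$ over all decompositions $B=\sum_iB_i$ into positive semidefinite matrices.

We first bound $F$ from below. Let $\beta_1,\ldots,\beta_p$ be the eigenvalues of $B$, with orthonormal eigenvectors $v_1,\ldots,v_p$. The Cauchy--Binet formula, applied to the matrix with the $rp$ columns $\sqrt{\beta_h}\,G_jv_h$, gives
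\[
\det\sum_jG_jBG_j^\top\ge\prod_h\min(1,\beta_h)^r\cdot\det\sum_jG_jG_j^\top .
\]
The last determinant is positive. By the Cauchy--Schwarz inequality, $\sum_jG_jBG_j^\top\preceq\gamma\sum_iM_iBM_i^\top$ with $\gamma$ independent of $B$. Taking $B_i=B/N$, we get $F(B)\ge r\sum_h\log\min(1,\beta_h)-\gamma'$ with $\gamma'$ independent of $B$.

So $F$ is finite. It is concave because $\log\det$ is concave, and hence it is continuous. The function
\[
\Psi(B):=F(B)-(r+1)\log\det B+\tr B
\]
is at least $\sum_h\bigl(r\log\min(1,\beta_h)-(r+1)\log\beta_h+\beta_h\bigr)-\gamma'$. Thus it tends to infinity when an eigenvalue tends to $0$ or to $\infty$, and it attains its minimum at some positive definite $B$.

By concavity there is a symmetric matrix $Y$ with $F(B')\le F(B)+\tr Y(B'-B)$ for all positive definite $B'$. If we replace $F$ in $\Psi$ by this affine majorant, we get a smooth function that is still minimal at $B$. Therefore $Y=(r+1)B^{-1}-I\preceq(r+1)B^{-1}$.

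Let $B=\sum_iB_i$ be an optimal decomposition and put $H:=\sum_iM_iB_iM_i^\top$. For $v\in\real^p$ and $\eps>0$, adding $\eps vv^\top$ to $B_j$ shows that
\[
\eps\,v^\top Yv\ge F(B+\eps vv^\top)-F(B)\ge\log\bigl(1+\eps\,v^\top M_j^\top H^{-1}M_jv\bigr).
\]
Letting $\eps\to0$ we obtain $M_j^\top H^{-1}M_j\preceq(r+1)B^{-1}$. So $H^{-1/2}M_jB^{1/2}$ has operator norm at most $\sqrt{r+1}$. The same holds for its transpose, which is the assertion.
\end{proof}

\begin{proposition}\label{weights}\thmtitle{Rational weights}
For every family $\cT$ of degree $D$ there are forms $b_t$, $t\in\cT$, of degree $(2n-2)D$, all sums of squares, such that $b_\cT:=\sum_tb_t$ and $a_\cT:=\sum_tb_t\,t^{4n}$ satisfy
\begin{equation}\label{ab}
b_\cT\ge|\cT|^{2n-2}\qquad\text{and}\qquad 8^{-n}\,b_\cT\,|\cT|^{4n}\le a_\cT\le b_\cT\,|\cT|^{4n}\qquad\text{on }\real^n.
\end{equation}
\end{proposition}

\begin{proof}
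The graded algebra $\real[\cT]\subseteq\real[X]$ has dimension at most $n$. By graded Noether normalization it is integral over $\real[g_1,\ldots,g_n]$ for suitable real linear combinations $g_i$ of the members of $\cT$, with repetitions allowed. A homogeneous equation of integral dependence shows that each $t\in\cT$ is bounded on $\compl^n$ by a constant multiple of $\max_i|g_i|$. Hence the ideals of Theorem~\ref{skoda} satisfy $t^k\in\cJ_k$ and $t\cJ_k\subseteq\cJ_{k+1}$. These ideals are homogeneous and closed under complex conjugation, since the $g_i$ are real forms of one degree.

Let $V$ be the space of real forms of degree $(n-1)D$ in $\cJ_{n-1}$, and let $V'$ be the space of real forms of degree $(3n-1)D$ in $\cJ_{3n-1}$. Let $f_1,\ldots,f_N$ be all products of $2n$ members of $\cT$, with repetitions allowed. Then $f_iV\subseteq V'$. By Theorem~\ref{skoda}, $V'$ is the sum of the spaces $GV$, where $G$ runs over the $r=\binom{3n-1}{n-1}<8^n$ monomials of degree $2n$ in $g_1,\ldots,g_n$. These monomials are linear combinations of the $f_i$.

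Let $\varphi$ and $\varphi'$ be column vectors listing bases of $V$ and $V'$, and define $M_i$ by $f_i\varphi=M_i^\top\varphi'$. Lemma~\ref{john} applies to these matrices. The sums of squares $b_i:=\varphi^\top B_i\varphi$ and $b:=\varphi^\top B\varphi=\sum_ib_i$ then satisfy $bf_j^2\le8^n\sum_ib_if_i^2$ for all $j$. In particular,
\[
b\,|\cT|^{4n}\le8^n\sum_ib_if_i^2 .
\]
For $f_i=t_1\cdots t_{2n}$ we have $f_i^2\le\frac1{2n}(t_1^{4n}+\cdots+t_{2n}^{4n})$. Give each of these $2n$ factors the share $b_i/(2n)$, and let $b_t$ be the sum of all shares given to $t$. Then $b_\cT=b$ and the bounds on $a_\cT$ hold. Finally, $B$ is positive definite and $t^{n-1}\in V$ for $t\in\cT$. So $b\ge|\cT|^{2n-2}$ after all $b_t$ are multiplied by a large constant.
\end{proof}

We fix such weights for every family. The forms $a_\cT$ and $b_\cT$ have even degree $O(nD)$. They are nonnegative, and they are positive wherever $|\cT|>0$. All denominators below are products of such forms.

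\begin{corollary}\label{signed}\thmtitle{Signed maximum}
The rational function $\sigma_\cT:=\sum_tb_t\,t^{4n+1}/a_\cT$ is homogeneous of degree $D$. At every point where $|\cT|>0$ it has the following properties.
\begin{enumerate}[a)]
\item $|\sigma_\cT|\le|\cT|$.
\item If all members of $\cT$ are nonnegative, then $\sigma_\cT\ge|\cT|/4$.
\item If $\sigma_\cT\ge0$, then $t\ge|\cT|/2$ for some $t\in\cT$.
\end{enumerate}
\end{corollary}

\begin{proof}
The value of $\sigma_\cT$ is the mean of the values $t$ with the weights $b_tt^{4n}/a_\cT$. By \eqref{ab}, the members with $|t|<|\cT|/2$ have total weight at most $8^n2^{-4n}\le1/4$. This gives a) and b). If no member is at least $|\cT|/2$, the mean is at most $-\frac38|\cT|+\frac18|\cT|<0$, which gives c).
\end{proof}

For families $\cT\subseteq\cT'$ we define a rational function, homogeneous of degree zero, by
\[
\alpha(\cT,\cT'):=8^{-n}\,\frac{a_{\cT'}\,b_\cT}{b_{\cT'}\,a_\cT}.
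\]
Since $64<3^4$, it follows from \eqref{ab} that
\begin{equation}\label{alpha}
\left(\frac{|\cT'|}{3\,|\cT|}\right)^{4n}\le\alpha(\cT,\cT')\le\left(\frac{|\cT'|}{|\cT|}\right)^{4n}\qquad\text{wherever }|\cT|>0 .
\end{equation}

\begin{definition}
A family $\cT$ is \emph{mixed} at a point with $|\cT|>0$ if it has members $t,t'$ with $t\ge\delta|\cT|$ and $t'\le-\delta|\cT|$ at that point. Put $q:=\lceil4\sqrt n\,\rceil$ and
\[
P(y,z):=(y-z)^q\sum_{j=0}^q\binom{2q}{2j}y^{q-j}(-z)^j .
\]
We define $\mu_\cT:=\alpha(\cT_0,\cT_1)$, where $\cT_0:=\{t^{2q}:t\in\cT\}$ and $\cT_1:=\cT_0\cup\{P(t,t'):t,t'\in\cT\}$.
\end{definition}

\begin{lemma}\label{mixed}\thmtitle{Detecting mixed signs}
At a point where $|\cT|>0$ one has $\mu_\cT\le1$ if all members of $\cT$ are nonnegative, and $\mu_\cT\ge2^n$ if $\cT$ is mixed.
\end{lemma}

\begin{proof}
The sum in $P$ is a homogenized Chebyshev polynomial: for $y,z\ge0$ it is the real part of $(\sqrt y+\mathrm i\sqrt z)^{2q}$. Hence $|P(y,z)|\le|y-z|^q(y+z)^q\le\max(y,z)^{2q}$ for $y,z\ge0$. So $|\cT_1|=|\cT_0|$ in the first case.

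In the second case there are $t,t'$ of opposite signs with $|t|=|\cT|$ and $|t'|\ge\delta|\cT|$. All terms of the sum in $P(t,t')$ then have the same sign, and $|P(t,t')|\ge(1+q^2\delta)|\cT|^{2q}\ge9|\cT_0|$. Both claims follow from \eqref{alpha}.
\end{proof}

\section{A polynomial matrix attached to a cone}\label{sect:matrix}

Let $l_1,\ldots,l_m$ be nonzero linear forms on $\real^n$. Assume that the cone $C:=\{l_1\ge0,\ldots,l_m\ge0\}$ has interior points and contains no line.

\begin{notationsremarks}\label{notation}\mbox{}
\begin{enumerate}[a)]
\item A \emph{flat} is an intersection of some of the hyperplanes $\{l_i=0\}$; the space $\real^n$ counts as a flat. Let $K(x)$ be the smallest flat containing $x$, and put $Z_k:=\{x:\dim K(x)\ge k\}$. Then $\intr C\subseteq Z_n\subseteq\cdots\subseteq Z_1=\real^n\setminus\{0\}$.

\item Fix a finite set $\cU=-\cU$ of nonzero vectors that contains a spanning set of every flat. For $u\in\cU$ and $1\le i\le m$ put
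\[
f_u:=\prod_{j:\ l_j(u)\ne0}l_j,\qquad w_u:=f_u^2\,\|X\|^{2(m-\deg f_u)},\qquad A_{iu}:=\frac{l_i(u)\,w_u}{l_i}.
\]
Each $A_{iu}$ is a form of the odd degree $e:=2m-1$ and is divisible by $f_u$. The columns of the matrix $A=(A_{iu})$ record the vector fields $w_uu$, which are logarithmic along $l_1\cdots l_m$ in the sense of Saito \cite{Saito}.

\item For lists $I$ of rows and $U$ of columns, $A_{I,U}$ is the corresponding submatrix. A star stands for all rows or all columns. If both lists have length $k$, we put $[I,U]:=\det A_{I,U}$, with the value $1$ for $k=0$. We write $J+i$ for the list $J$ followed by $i$.

\item For $1\le k\le n$, let $\Theta_k$ be the set of all vectors $\theta=(\theta_1,\ldots,\theta_m)$ of the shape
\[
\theta_i=[J,W]\cdot[J+i,W+u],
\]
where $J$ and $W$ have length $k-1$ and $u\in\cU$. Thus $\Theta_1$ consists of the columns of $A$. At a point where $[J,W]\ne0$ we can form the \emph{Schur complement} $T:=A-A_{*,W}A_{J,W}^{-1}A_{J,*}$, and then
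\begin{equation}\label{schur}
T_{iu}=\frac{[J+i,W+u]}{[J,W]}=\frac{\theta_i}{[J,W]^2}.
\end{equation}

\item As a rational function, $[I,U]$ is a constant multiple of $\prod_{u\in U}w_u/\prod_{i\in I}l_i$. Consequently $\theta_i$ is a constant multiple of a square times $w_u/l_i$. Moreover, row $i$ of $A$ vanishes wherever $l_i$ does. So we can choose forms $t_{I,U}=\pm[I,U]$ and $\tau_{\theta,i}=\pm\theta_i$ such that, on all of $\real^n$,
\begin{equation}\label{signs}
t_{I,U}=\bigl|[I,U]\bigr|\prod_{i\in I}\sign l_i,\qquad \tau_{\theta,i}=|\theta_i|\,\sign l_i .
\end{equation}

\item For $1\le j,k\le n$ we define three families and name their gauges:
\begin{align*}
\cV_k&:=\{t_{I,U}: I,U\text{ of length }k\}, & N_k&:=|\cV_k|,\\
\cS_k&:=\{\tau_{\theta,i}:\theta\in\Theta_k,\ 1\le i\le m\}, & \Lambda_k&:=|\cS_k|,\\
\cR_{jk}&:=\{\tau_{\theta,i}\,\tau_{\theta',i}:\theta\in\Theta_j,\ \theta'\in\Theta_k,\ 1\le i\le m\}, & R_{jk}&:=|\cR_{jk}|.
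\end{align*}
With $N_0:=1$ we have $\Lambda_k\le N_{k-1}N_k$ and $R_{jk}\le\Lambda_j\Lambda_k$. The family $\cS_k$ has the odd degree $(2k-1)e$. By \eqref{signs}, the members of $\cV_k$ and $\cS_k$ are nonnegative on $C$, and those of $\cR_{jk}$ are nonnegative on all of $\real^n$.
\end{enumerate}
\end{notationsremarks}

For the rest of this section we fix $x\ne0$, evaluate all forms at $x$, and put $g:=\dim K(x)$. Row $i$ is called \emph{positive} if $l_i(x)>0$ and \emph{negative} if $l_i(x)<0$. Let $\one\in\real^m$ have the entry $1$ in these rows and $0$ in the others. Let $L\subseteq\real^m$ be the column space of $A$. Every $\theta\in\Theta_k$ lies in $L$, by expansion of $[J+i,W+u]$ along its last row.

\begin{lemma}\label{rank}
One has $\dim L=g$ and $\one\in L$. For $1\le j,k\le g$ the numbers $N_k$, $\Lambda_k$ and $R_{jk}$ are positive.
\end{lemma}

\begin{proof}
For $v\in K(x)$ define $\hat v\in\real^m$ by $\hat v_i=l_i(v)/l_i(x)$ if $l_i(x)\ne0$, and $\hat v_i=0$ otherwise. The map $v\mapsto\hat v$ is injective, because $C$ contains no line. If $u\notin K(x)$, then $f_u(x)=0$ and column $u$ vanishes. If $u\in K(x)$, then $w_u(x)>0$ and column $u$ equals $w_u(x)\hat u$. Hence $L=\{\hat v:v\in K(x)\}$, and $\one=\hat x$.

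Now fix $i$ with $l_i(x)\ne0$, and let $k\le g$. Row $i$ is nonzero, so it belongs to a list $J+i$ of $k$ independent rows. Choose $W$ with $[J,W]\ne0$, and then $u$ with $[J+i,W+u]\ne0$. This gives $\theta\in\Theta_k$ with $\theta_i\ne0$. The same $i$ works for all $k\le g$, so the remaining claims follow.
\end{proof}

A pair $(I,U)$ of length $k\le g$ is \emph{maximal} if $|[I,U]|=N_k$. Such submatrices are a standard device in low-rank approximation; compare \cite{GT}. They give estimates that do not depend on the size of $A$.

\begin{lemma}\label{span}
Let $(I,U)$ be a maximal pair of length $k\le g$. Then there are $\theta^j\in\Theta_j$, $1\le j\le k$, such that every $y$ in the column space of $A_{*,U}$ with $\|y\|_\infty\le1$ can be written as
\[
y=\sum_{j=1}^k\gamma_j\,\frac{\theta^j}{\Lambda_j}\qquad\text{with }|\gamma_j|\le\Gamma .
\]
\end{lemma}

\begin{proof}
Starting from $(I_k,U_k):=(I,U)$, we delete one row and one column at a time. We claim that this can be done so that the numbers $\beta_j:=|[I_j,U_j]|/N_j$ satisfy $\beta_{j-1}\ge\beta_j/j^2$.

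Let $M:=A_{I_j,U_j}$ be invertible, and let $T$ be the Schur complement of some maximal pair of length $j-1$. By \eqref{schur}, the entries of $T$ have modulus at most $N_j/N_{j-1}$. Since $A-T$ has rank $j-1$, there is $z\ne0$ with $z=M^{-1}T_{I_j,U_j}z$. Hence some entry of $M^{-1}$ has modulus at least $N_{j-1}/(j^2N_j)$. By Cramer's rule this proves the claim. As $\beta_k=1$, all $\beta_j$ are at least $(n!)^{-2}$.

After reordering, write $U_j=U_{j-1}+u_j$. Let $\theta^j\in\Theta_j$ be given by $J=I_{j-1}$, $W=U_{j-1}$ and $u=u_j$. Suppose that $y=A_{*,U_j}z$ and $|y_i|\le1$ for $i\in I_j$. Cramer's rule gives $|z_{u_j}|\le jN_{j-1}/(\beta_jN_j)$. Let $y'$ be the vector in the column space of $A_{*,U_{j-1}}$ that agrees with $y$ on $I_{j-1}$. By \eqref{schur},
\[
y-y'=\frac{z_{u_j}\,\theta^j}{(\beta_{j-1}N_{j-1})^2}=\gamma_j\frac{\theta^j}{\Lambda_j},\qquad\text{where}\quad|\gamma_j|\le\frac{j}{\beta_j\beta_{j-1}^2}\le n\,(n!)^6\le\Gamma .
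\]
Here we used $\Lambda_j\le N_{j-1}N_j$. Since $|y'_i|\le1$ for $i\in I_{j-1}$, we can repeat this with $y'$ and $j-1$. The steps $j=k,\ldots,1$ give the assertion.
\end{proof}

From now on let $g\ge2$. For $j,k\le g$ put
\[
\kappa_{jk}:=\frac{R_{jk}}{\Lambda_j\Lambda_k},\qquad\kappa_k:=\max\{\kappa_{jk}: 1\le j\le g,\ j\ne k\}>0 .
\]
So $\kappa_{jk}$ is small when the normalized vectors from $\Theta_j$ and from $\Theta_k$ have almost disjoint supports. With maxima over all $\theta\in\Theta_k$ and all rows $i,i'$, we also put
\[
D_k:=\frac{\max|\theta_i\theta_{i'}(\theta_i-\theta_{i'})|}{\Lambda_k^3},\qquad
E_k:=\frac{\max|\tau_{\theta,i}\tau_{\theta,i'}(\tau_{\theta,i}-\tau_{\theta,i'})|}{\Lambda_k^3}.
\]

\begin{lemma}\label{deviation}
For $k\le g$ one has $D_k\le6n\Gamma\kappa_k$. If $x\in C$, then $E_k\le D_k$.
\end{lemma}

\begin{proof}
On $C$ we have $\tau_{\theta,i}=|\theta_i|$, which gives the second claim.

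For the first claim let $y=\theta/\Lambda_k$ with $\theta\in\Theta_k$. Apply Lemma~\ref{span} to a maximal pair of length $g$, and write $y=\sum_j\gamma_j\theta^j/\Lambda_j$ and $\one=\sum_j\gamma'_j\theta^j/\Lambda_j$. Multiply the $i$th coordinates of both equations by $y_i$. The terms with $j\ne k$ contribute at most $\eps:=n\Gamma\kappa_k$ in total. Also $y_i\one_i=y_i$. So, with $z_i:=y_i\theta^k_i/\Lambda_k$,
\[
|y_i^2-\gamma_kz_i|\le\eps\qquad\text{and}\qquad|y_i-\gamma'_kz_i|\le\eps .
\]
Thus the matrix with rows $(y_i^2,y_i)$ and $(y_{i'}^2,y_{i'})$ differs from a singular matrix by at most $\eps$ in each entry. Its entries have modulus at most $1$. Hence its determinant $y_iy_{i'}(y_i-y_{i'})$ has modulus at most $\min(2,\,4\eps+2\eps^2)\le6\eps$.
\end{proof}

\begin{proposition}\label{dichotomy}\thmtitle{Points outside the cone}
Let $x\notin C$. Assume that for every $k\le g$ some member of $\cS_k$ is at least $\Lambda_k/2$. Then one of the following holds.
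\begin{enumerate}[i)]
\item There are $j<k\le g$ and $h\le k$ such that $\kappa_{jk}>\eta$ and one of $\cV_h$, $\cS_h$ is mixed.
\item There is $k\le g$ such that $\kappa_k\le\eta$ and $E_k\ge1/(16n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k_0$ be the largest $k\le g$ such that $\kappa_{jk}>\eta$ for some $j<k$. If there is no such $k$, put $k_0:=0$. Assume that i) fails. Then $\cV_k$ and $\cS_k$ are not mixed for $k\le k_0$.

\emph{Step 1: The indices $k\le k_0$.} Fix a maximal pair $(I_k,U_k)$ of each length $k\le k_0$, and put $Y_k:=A_{*,U_k}A_{I_k,U_k}^{-1}$. The columns of $Y_k$ are indexed by $I_k$. By Cramer's rule,
\begin{equation}\label{cramer}
|(Y_k)_{ij}|=\bigl|[I',U_k]\bigr|/N_k\le1,
\end{equation}
where $I'$ arises from $I_k$ by replacing $j$ with $i$. We show by induction on $k$:
\begin{equation}\label{claim}
\text{all rows in $I_k$ are positive, and $|(Y_k)_{ij}|<\delta$ for all negative $i$ and all $j\in I_k$.}
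\end{equation}

For $k=0$ there is nothing to prove. Let $k\ge1$ and let $T$ be the Schur complement of $(I_{k-1},U_{k-1})$, so that $A=Y_{k-1}A_{I_{k-1},*}+T$. The family $\cS_k$ is not mixed and has a member that is at least $\Lambda_k/2$. Hence \eqref{schur} and \eqref{signs} give
\[
|T_{iu}|<\frac{\delta\Lambda_k}{N_{k-1}^2}\le\frac{\delta N_k}{N_{k-1}}\qquad\text{for all negative $i$ and all $u$.}
\]
Suppose that some $i\in I_k$ is negative. Let $y=A_{*,U_k}z$ be the column of $Y_k$ indexed by $i$. Then $y_i=1$, $\|y\|_\infty\le1$ and $\|z\|_\infty\le N_{k-1}/N_k$. Therefore
\[
1=y_i=\sum_{j\in I_{k-1}}(Y_{k-1})_{ij}\,y_j+\sum_{u\in U_k}T_{iu}z_u\le(k-1)\delta+k\delta<1,
\]
a contradiction. The rows in $I_k$ are nonzero, so they are all positive, and $t_{I_k,U_k}=N_k$. For negative $i$, the list $I'$ in \eqref{cramer} has $t_{I',U_k}\le0$. As $\cV_k$ is not mixed, $|t_{I',U_k}|<\delta N_k$. This proves \eqref{claim}.

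\emph{Step 2: A basis of $L$.} Write $I_{k_0}=(i_1,\ldots,i_{k_0})$ and let $y^1,\ldots,y^{k_0}$ be the columns of $Y_{k_0}$. For $k_0<k\le g$, the hypothesis provides $\vartheta^k\in\Theta_k$ and a positive row $i_k$ with $|\vartheta^k_{i_k}|\ge\Lambda_k/2$. Put $y^k:=\vartheta^k/\vartheta^k_{i_k}$. Then $y^k_{i_k}=1$ for all $k\le g$.

For $j<k$ with $k>k_0$, and for every row $i$, we have
\[
|y^j_i\,y^k_i|\le2n\Gamma\eta\le\frac1{2n}.
\]
Indeed, for $j>k_0$ the left side is at most $4\kappa_{jk}$. For $j\le k_0$ it is at most $2\Gamma\sum_{h\le k_0}\kappa_{hk}$, by Lemma~\ref{span} applied to $y^j$. All these $\kappa$'s are at most $\eta$, since $k>k_0$.

Take $i=i_j$ and $i=i_k$ in this estimate. It follows that the $g\times g$ matrix $(y^k_{i_j})_{j,k}$ has diagonal entries $1$, and that all other entries have modulus at most $1/(2n)$; its upper left $k_0\times k_0$ block is the identity. So this matrix is invertible, and its inverse has norm at most $2$ with respect to $\|\cdot\|_\infty$. By Lemma~\ref{rank}, the vectors $y^1,\ldots,y^g$ form a basis of $L$, and $\one=\sum_k\gamma_ky^k$ with $|\gamma_k|\le2$.

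\emph{Step 3: Conclusion.} Since $x\notin C$, there is a negative row $i$. From $1=\sum_k\gamma_ky^k_i$ we get $|y^k_i|\ge\delta$ for some $k$. By \eqref{claim} we have $k>k_0$, and so $\kappa_k\le\eta$. Finally, $\tau_{\vartheta^k,i_k}\ge\Lambda_k/2$ and $\tau_{\vartheta^k,i}\le-\delta\Lambda_k/2$. Hence $E_k\ge\delta/8=1/(16n)$.
\end{proof}

\section{Description of polyhedra in linear degree}\label{sect:polyhedra}

We keep the notation of Section~\ref{sect:matrix}, but the point $x$ now varies.

\begin{proposition}\label{cone}
There are forms $p_2,\ldots,p_n$ of even degrees $O(n^{7/2}m\log n)$ that are positive on $\intr C$ and satisfy
\[
C\cup(-C)=\{p_2\ge0,\ldots,p_n\ge0\}.
\]
\end{proposition}

\begin{proof}
Step 1 constructs the forms, and Steps 2 and 3 check their degrees and their signs on $C$. Step 4 shows that a point outside $C\cup(-C)$ with $\dim K(x)=g\ge2$ violates one of the inequalities $p_2\ge0,\ldots,p_g\ge0$. This leaves finitely many lines, which are removed in Step 5.

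\emph{Step 1: Construction.} With the signed maximum of Corollary~\ref{signed}, put
\[
\lambda_k:=\sigma_{\cS_k}\quad(1\le k\le n),\qquad\rho_{jk}:=\sigma_{\cR_{jk}}\quad(1\le j<k\le n).
\]
By Lemma~\ref{rank}, their denominators are positive on $Z_k$. The function $\lambda_k$ is odd and $\rho_{jk}$ is even. On $Z_k$ we have
\begin{equation}\label{sizes}
|\lambda_k|\le\Lambda_k,\qquad R_{jk}/4\le\rho_{jk}\le R_{jk},
\end{equation}
and on $\intr C$ we have $\lambda_k\ge\Lambda_k/4$.

Put $k':=1$ for $k\ge2$, and $k':=2$ for $k=1$. Consider the families
\begin{align*}
\cD_k&:=\{\tau\,\theta_i\theta_{i'}(\theta_i-\theta_{i'})\}\cup\{\rho\,t^2:\rho\in\cR_{kk'},\ t\in\cS_k\},\\
\cE_k&:=\cD_k\cup\{\tau\,\tau_{\theta,i}\tau_{\theta,i'}(\tau_{\theta,i}-\tau_{\theta,i'})\},
\end{align*}
where $\tau$ runs over $\cS_{k'}$, $\theta$ over $\Theta_k$, and $i,i'$ over all rows. All their members have the same degree. On $Z_{\max(k,2)}$ their gauges are positive and equal to
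\begin{equation}\label{DE}
|\cD_k|=\Lambda_{k'}\Lambda_k^3\max(D_k,\kappa_{kk'}),\qquad|\cE_k|=\Lambda_{k'}\Lambda_k^3\max(D_k,E_k,\kappa_{kk'}).
\end{equation}
We call the three functions $\mu_{\cV_k}$, $\mu_{\cS_k}$ and $\alpha(\cD_k,\cE_k)$ the \emph{tests of level} $k$. On $\intr C$ every test is at most $1$. For the first two this is Lemma~\ref{mixed}. For the third it follows from \eqref{alpha}, \eqref{DE} and Lemma~\ref{deviation}.

Let $s$ be the least positive integer with $2^{ns}\eta\ge192n^2$. By \eqref{constants}, $s=O(\log n)$. For $1\le j<k\le n$ put
\[
\Phi_k:=\frac1{3n}\sum_\alpha\alpha^s,\qquad h_{jk}:=\frac{\Phi_k\,\rho_{jk}}{16n},
\]
where $\alpha$ runs over the $3k$ tests of level at most $k$. These functions are even, and they are defined and positive on $Z_k$. For $2\le k\le n$ let
\[
r_k:=\lambda_1^{k-2}\Bigl(\lambda_1\cdots\lambda_k-\sum_{j<k}h_{jk}\prod_{i<k,\ i\ne j}\lambda_i\Bigr).
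\]
Since $h_{jk}$ has the same degree as $\lambda_j\lambda_k$, the function $r_k$ is homogeneous. Its degree is a sum of $2k-2$ positive odd numbers, so it is positive and even. A common denominator is
\[
Q_k:=a_{\cS_1}^{k-2}\,\prod_{j\le k}a_{\cS_j}\,\prod_{j<k}a_{\cR_{jk}}\,\prod_{\alpha(\cT,\cT')}(b_{\cT'}a_\cT)^s,
\]
where the last product runs over the tests of level at most $k$. The form $Q_k$ has even degree and is positive on $Z_k$. We define $p_k:=Q_kr_k$.

\emph{Step 2: Degrees.} The families $\cV_k$, $\cS_k$, $\cR_{jk}$, $\cD_k$ and $\cE_k$ have degree $O(nm)$. The families defining $\mu_{\cV_k}$ and $\mu_{\cS_k}$ have degree $O(n^{3/2}m)$. So the last product in $Q_k$ has degree $O(n\cdot s\cdot n^{5/2}m)$, and the other factors have total degree $O(n^3m)$. The degree of $r_k$ is $O(n^2m)$. Hence $\deg p_k=O(n^{7/2}m\log n)$.

\emph{Step 3: Points of $C$.} On $\intr C$ we have $\Phi_k\le1$, and therefore $h_{jk}\le\Lambda_j\Lambda_k/(16n)\le\lambda_j\lambda_k/n$. Thus
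\begin{equation}\label{inside}
r_k\ge\Bigl(1-\frac{k-1}{n}\Bigr)\lambda_1^{k-2}\,\lambda_1\cdots\lambda_k>0\qquad\text{on }\intr C .
\end{equation}
So $p_k>0$ on $\intr C$. Since $p_k$ is continuous and even, $p_k\ge0$ on $C\cup(-C)$.

\emph{Step 4: Points of $Z_2$.} Let $g:=\dim K(x)\ge2$ and $p_2(x),\ldots,p_g(x)\ge0$. We show that $x\in C\cup(-C)$.

At $x$ the functions $r_2,\ldots,r_g$ are defined and nonnegative. In particular, $\lambda_1\lambda_2\ge h_{12}>0$. Replacing $x$ by $-x$ if necessary, we may assume that $\lambda_1>0$. Induction on $k$ then gives
\[
\lambda_k\ge\sum_{j<k}\frac{h_{jk}}{\lambda_j}>0\qquad\text{for }2\le k\le g .
\]
Hence $h_{jk}\le\lambda_j\lambda_k\le\Lambda_j\Lambda_k$. By \eqref{sizes} this implies $\Phi_k\kappa_{jk}\le64n$, and so
\begin{equation}\label{key}
\alpha^s\kappa_{jk}\le192n^2\qquad\text{for }j<k\le g\text{ and every test $\alpha$ of level at most $k$.}
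\end{equation}

Suppose that $x\notin C$. By Corollary~\ref{signed}~c), the hypothesis of Proposition~\ref{dichotomy} holds.

In case i), Lemma~\ref{mixed} gives a test $\alpha\ge2^n$ of level at most $k$, while $\kappa_{jk}>\eta$. By the choice of $s$, this contradicts \eqref{key}.

In case ii), let $\alpha:=\alpha(\cD_k,\cE_k)$. By \eqref{DE} and Lemma~\ref{deviation},
\[
\frac{|\cE_k|}{3\,|\cD_k|}\ge\frac{E_k}{18n\Gamma\kappa_k}\ge\frac1{288n^2\Gamma\kappa_k}\ge1 .
\]
So \eqref{alpha} yields $\alpha^s\ge(288n^2\Gamma\kappa_k)^{-2}$. Choose $j\le g$, $j\ne k$, with $\kappa_{jk}=\kappa_k$. The level of $\alpha$ is at most $\max(j,k)$, so \eqref{key} gives $\alpha^s\kappa_k\le192n^2$. Consequently
\[
\kappa_k\ge\frac1{192\cdot288^2\,n^6\Gamma^2}>\eta,
\]
which contradicts ii). Thus $x\in C$.

\emph{Step 5: Removing finitely many lines.} Put $\cU_0:=\cU\setminus(C\cup(-C))$. A point $x\notin Z_2\cup C\cup(-C)$ spans a one-dimensional flat, so it is a nonzero multiple of some $u\in\cU_0$. At such a point $w_u>0$ and $\Lambda_2=0$. The inequality $p_2\le Q_2\Lambda_1\Lambda_2$ holds on $Z_2$, and by continuity everywhere. Hence $p_2(x)\le0$.

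The degree of $p_2$ is even and is a multiple of the odd number $e$. So $\nu:=\deg p_2/(2e)$ is an integer. We replace $p_2$ by the form
\[
\tilde p_2:=p_2-\eps\,\|X\|^{(2m-2)\nu}\sum_{u\in\cU_0}w_u^\nu
\]
of the same degree, with $\eps>0$. It is negative at the points just considered. Step 4 remains valid, because $\tilde p_2\le p_2$. It remains to show that $\tilde p_2\ge p_2/2$ on $C$ for small $\eps$. This follows from the two estimates
\begin{equation}\label{two}
p_2\gtrsim N_2^{\,\nu}\qquad\text{and}\qquad N_2\gtrsim w_u\quad(u\in\cU_0).
\end{equation}
Here $F\gtrsim G$ means that $F\ge\gamma G$ on the compact set $C_1:=\{x\in C:\|x\|=1\}$, for some $\gamma>0$ that may depend on all the data.

For the first estimate, call a homogeneous function $F$ of degree $D$ \emph{large} if $F\gtrsim N_2^{D/(2e)}$. Products of large functions are large, and $N_2$ is large. At a given point, take a $2\times2$ minor $A_{jv}A_{iu}-A_{ju}A_{iv}$ of modulus $N_2$. Label it so that $|A_{jv}A_{iu}|\ge N_2/2$ and $|A_{jv}|\ge|A_{iu}|$. Some $\theta\in\Theta_2$ has $|\theta_i|=|A_{jv}|N_2$. Therefore
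\[
N_1=\Lambda_1\ge(N_2/2)^{1/2},\qquad\Lambda_2\ge N_2\,(N_2/2)^{1/2},\qquad R_{12}\ge|A_{iu}\theta_i|\ge N_2^2/2 .
\]
So these functions are large. Every family that occurs in $Q_2$ has a gauge that is at least a product of $N_1$, $N_2$, $\Lambda_2$, $R_{12}$ of the same degree. By \eqref{ab}, all factors of $Q_2$ are then large. By \eqref{inside} and continuity, $p_2\ge Q_2\Lambda_1\Lambda_2/32$ on $C$. So $p_2$ is large, which is the first estimate.

For the second estimate, let $u\in\cU_0$ and choose $i,j$ with $l_i(u)>0>l_j(u)$. Then $A_{iu}\gtrsim w_u$ and $-A_{ju}\gtrsim w_u$. The columns of $A$ indexed by $v\in\cU\cap C$ are nonnegative on $C$. For $x\in C_1$, the face $C\cap K(x)$ contains an extreme ray of $C$. This ray contains some $v\in\cU$, and column $v$ is nonzero at $x$. By compactness,
\[
\max\{A_{hv}:v\in\cU\cap C,\ 1\le h\le m\}\gtrsim1 .
\]
At a given point of $C_1$, let $h$ and $v$ attain this maximum. If $A_{hu}\ge0$, then $N_2\ge A_{hu}A_{jv}-A_{ju}A_{hv}\ge-A_{ju}A_{hv}$. Otherwise $N_2\ge A_{iu}A_{hv}-A_{hu}A_{iv}\ge A_{iu}A_{hv}$. This proves \eqref{two} and the proposition.
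\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We pass to a cone, as in \cite{AHthree,AB}. If $k=d$, no inequality is needed. Otherwise, in suitable coordinates, $S=S_0\times\real^k$, where $S_0\subseteq\real^{d-k}$ has $m$ facets and contains no line. It suffices to describe $S_0$.

Put $n:=d-k+1$. Let $C\subseteq\real^n$ be defined by $X_n\ge0$ and the homogenized facet inequalities of $S_0$. This cone is given by $m+1$ linear forms, has interior points and contains no line. Moreover,
\[
(C\cup(-C))\cap\{X_n=1\}=S_0\times\{1\}\qquad\text{and}\qquad(\intr S_0)\times\{1\}\subseteq\intr C .
\]
Setting $X_n=1$ in Proposition~\ref{cone}, we obtain $d-k$ polynomials of the required degree that describe $S_0$ and are positive on $\intr S_0$. The set where they are all positive is an open subset of $S_0$, so it equals $\intr S_0$.

For fixed $d$, $m$ and $k$ the degrees are bounded, so the assertion is a first-order sentence in the language of ordered fields. By the Tarski--Seidenberg principle it holds over every real closed field.
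\end{proof}

\section{Lower bounds for the degree}\label{sect:lower}

We use the following fact from \cite[Proposition~2.1]{GH}.

\begin{proposition}\label{vanish}
Let $S=\{p_1\ge0,\ldots,p_r\ge0\}$ be a $d$-dimensional polyhedron in $\real^d$ and let $F$ be a nonempty face of $S$. Then at least $d-\dim F$ of the $p_i$ vanish on the affine hull of $F$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{order}]
The upper bound is Theorem~\ref{main}. For the lower bound, let $F$ be a polygon with $m-d+2$ edges and let $S$ be a $(d-2)$-fold pyramid over $F$. Then $S$ has dimension $d$ and $m$ facets. Consider a description of $S$ by $d$ polynomials. By Proposition~\ref{vanish}, at most two of them have a nonzero restriction to the plane of $F$, and these restrictions describe $F$. Their product vanishes on the boundary of $F$, hence on $m-d+2$ distinct lines. So one of them has degree at least $(m-d+2)/2$.
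\end{proof}

Let $\{q_0\ge0,\ldots,q_r\ge0\}$ be bounded, and suppose that at most $s$ of the $q_i$ vanish at each of its points. By \cite{Averkov} and \cite[Theorem~1.1]{AB}, this set is described by $s+1$ polynomials. Here no analogue of Theorem~\ref{main} is possible, already for $s=1$ and $d=3$.

\begin{proposition}
Let $d\ge3$. For $\eps>0$ define polynomials on $\real^d$ by
\[
q_0:=1-\|X\|^2,\qquad q_k:=\eps+X_k\,q_0\cdots q_{k-1}\quad(1\le k\le d),
\]
and put $S_\eps:=\{q_0\ge0,\ldots,q_d\ge0\}$. Then $S_\eps$ is bounded, and at most one $q_k$ vanishes at any point. The least possible maximal degree in a description of $S_\eps$ by $d-1$ polynomials tends to infinity as $\eps\to0$.
\end{proposition}

\begin{proof}
The set $S_\eps$ lies in the unit ball. If $q_j(x)=0$, then $q_k(x)=\eps$ for all $k>j$.

Suppose that, along a sequence $\eps\to0$, the sets $S_\eps$ are described by $d-1$ polynomials of degree less than a fixed integer $N\ge2$. We may take these polynomials nonzero and normalize their coefficient vectors. Along a subsequence they converge to nonzero polynomials $p_1,\ldots,p_{d-1}$.

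Let $\|x\|<1$, with all $x_k$ and all $p_i(x)$ nonzero. As $\eps\to0$, the values $q_k(x)$ have nonzero limits, and these are all positive exactly when all $x_k$ are positive. Hence all $p_i(x)$ are positive exactly when all $x_k$ are positive.

Now take $x_k=\xi_kt^{N^k}$, with $\xi\in\{\pm1\}^d$ and small $t>0$. Each $p_i$ is dominated by a single monomial, and it is positive for $\xi=(1,\ldots,1)$. So $\xi\mapsto\sign p_i(x)$ is a character of the group $\{\pm1\}^d$. But $d-1$ characters all take the value $1$ at some $\xi\ne(1,\ldots,1)$, a contradiction.
\end{proof}

\end{document}
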